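\documentclass[twocolumn,english]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\stat}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{An exponentially small bound on the Gardner temperature of interacting local excitations in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cubic dielectric measurements show no Gardner transition in glassy glycerol down to $10$K. An order of magnitude argument attributes this to the small ratio $k$ between the interaction of local excitations and their random energy splitting. We study the model behind that argument rigorously, keeping the full range and the tensor form of its $1/r^3$ couplings. For smoothly distributed splittings of scale $\Delta$ and weak coupling, we prove that the spin-glass susceptibility is bounded, uniformly in the size and shape of the sample, whenever $k\ln(2+\Delta/T)$ is below a constant $\lambda_0$. Hence $T_G\le 2\Delta e^{-\lambda_0/k}$, whereas earlier rigorous methods give powers of $k$. We also compute the leading collective contribution to the susceptibility. It is proportional to $k\ln(1/T)$, so the excitations cease to be independent on the same exponential scale. For a variant with independent couplings all constants are explicit, and the nominal parameters of glycerol give $T_G<6$K.
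\end{abstract}

\maketitle

Much of the low temperature physics of glasses is described by local rearrangements with two states, the two-level systems (TLS) \cite{AHV,Phillips}. They carry electric and elastic moments, so they interact, and it has long been asked whether this interaction makes them act collectively. The theory of glasses in infinite dimensions gives the question a precise form. It predicts that a glass may enter, on cooling or compression, a marginally stable Gardner phase \cite{CKPUZ,Persp}. The transition is of the same kind as that of a spin glass in a field \cite{UB}, and it is signalled by a divergence of the spin-glass susceptibility $\chi_{SG}$.

In three dimensions, evidence for this phase comes mostly from systems near jamming \cite{Persp}, while simulations of dense soft glasses find localized defects \cite{SBZ}. Albert, Biroli, Ladieu, Tourbot and Urbani \cite{Albert} tested a molecular glass. They measured the third harmonic response of glycerol and saw no critical growth down to $10$K. To explain this they modelled the excitations as Ising spins with $1/r^3$ couplings in random fields. They noted that at every energy scale the coupling between neighboring active excitations is a fixed fraction $k$ of their splitting. They estimated $k\simeq0.02$ for glycerol, and at most $0.04$, and concluded that a Gardner phase is unlikely.

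A comparison of typical energies does not decide the matter. In the Sherrington-Kirkpatrick model the transition survives in any field \cite{AT}, and the same has now been proved for power-law chains in arbitrarily strong random fields \cite{FPR}. Moreover, a $1/r^3$ interaction produces about as many resonant pairs in each decade of distance. This effect underlies the dipole gap \cite{BSE,Burin} and the many-center excitations of Burin and Kagan \cite{BK}. Those non-rigorous theories have $k\ln(\Delta/T)$ as their expansion parameter, where $\Delta$ is the scale of the splittings.

The rigorous methods that we know stop at much higher temperatures than this parameter suggests. Strong-field uniqueness theorems \cite{DKP,CJN} treat short-range couplings, whereas $1/r^3$ is not summable. The spectral criterion \cite{BB,EKZ} allows any couplings and fields, but requires $T$ to exceed the spectral width of the coupling matrix. At fixed concentration it gives $T_G\lesssim k\Delta$. The closest result is due to Franz \cite{Franz} and to Franz, Parisi and Ricci-Tersenghi \cite{FPR}. Their proof bounds $\chi_{SG}$ for $T>4S/(3\sqrt{2\pi}H)$, where $S$ bounds the sum of the bond variances at a site and $H$ is the width of a Gaussian field. This amounts to $T_G\lesssim k^2\Delta$, but it needs independent Gaussian bonds. In a glass all the bonds of an excitation are built from the same moment, and they are strongly correlated \cite{Albert}.

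In this paper we prove, for these correlated couplings, that $T_G$ is at most exponentially small in $1/k$. We then show that the same scale marks the end of the description by independent excitations. Complete proofs are in the Supplemental Material.

We first specify the model. Divide space into cubic cells of side $a$, and let the sample be any finite set $\Lambda\subset\mathbb Z^3$ of cells. Each cell independently contains one excitation with probability $c\le1/2$ and is otherwise empty, so the density is $\rho=c/a^3$. The excitation in cell $x$ sits at $\mathbf r_x=a(x+\delta_x)$, with $\delta_x\in[-\frac14,\frac14]^3$. It has a moment $e_x$, a vector with finitely many components and $|e_x|\le1$, which may collect electric and elastic dipoles. The marks $\xi_x=(\delta_x,e_x)$ are independent, with an arbitrary common law. The Hamiltonian is
\begin{equation}
\begin{split}
H&=-\sum_{x<y}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x,\\
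J_{xy}&=\frac{U_0\,u_{xy}}{|\mathbf r_x-\mathbf r_y|^3},\qquad u_{xy}=e_x\cdot\Omega(\hat{\mathbf r}_{xy})\,e_y ,
\end{split}
\label{H}
\end{equation}
where $\sigma_x=\pm1$ and the sums run over occupied cells. The matrix $\Omega(\hat{\mathbf r})=\Omega(-\hat{\mathbf r})^{\mathsf T}$ is smooth and has zero average over directions. Both the electric and the elastic kernel have this property, being derivatives of functions homogeneous of degree $-2$.

The fields $h_x$ are independent of each other and of the other variables, with density $\Delta^{-1}f(h/\Delta)$. We take $f$ even, positive and $C^2$, with
\begin{equation}
|(\ln f)'|\le1,\qquad|(\ln f)''|\le1 .
\label{f}
\end{equation}
An example is $f(h)=1/[4\cosh^2(h/2)]$. Ref.~\cite{Albert} uses positive splittings $\epsilon_x$ and symmetrically distributed moments. Relabelling the two states of each excitation at random gives Eq.~(\ref{H}) with $h_x=\pm\epsilon_x/2$. The density of states at zero splitting is $\rho f(0)/\Delta$. With $k_B=1$ we define
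\begin{equation}
\kappa=\frac{U_0}{a^3\Delta},\quad k=\frac{U_0\rho f(0)}{\Delta},\quad\lambda=k\ln\Big(2+\frac\Delta T\Big).
\end{equation}
Thus $k=cf(0)\kappa$ is the parameter of Ref.~\cite{Albert}. At fixed $c$, small $k$ and small $\kappa$ are the same condition.

Let $G_{xy}=\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle$. Given that a cell $o$ is occupied, and with $\E$ the disorder average, set
\begin{equation}
\chi_{\rm loc}(o)=\E\,G_{oo}^2,\qquad\chi_{\rm col}(o)=\E\sum_{x\ne o}G_{ox}^2 .
\end{equation}
The susceptibility $\chi_{SG}$ is the average of $\chi_{\rm loc}+\chi_{\rm col}$ over $o\in\Lambda$. We define $T_G$ as the supremum of the temperatures at which $\chi_{SG}$ is unbounded in $\Lambda$, and as zero if there are none. Our main result is the following.

\stat{Theorem 1} \textit{There are positive constants $\kappa_0$, $\lambda_0$, $C$, depending only on $f$ and $\Omega$, such that for $\kappa\le\kappa_0$ and $\lambda\le\lambda_0$, every finite $\Lambda$ and every $o\in\Lambda$,}
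\begin{equation}
\chi_{\rm loc}(o)\le C\,\frac T\Delta,\qquad\chi_{\rm col}(o)\le C\lambda\,\frac T\Delta .
\label{thm1}
\end{equation}
\textit{In particular, for $\kappa\le\kappa_0$,}
\begin{equation}
T_G\le2\Delta\,e^{-\lambda_0/k}.
\label{TG}
\end{equation}
\textit{At any temperature above this bound, the mean thermal variance of the overlap of two replicas tends to zero as $|\Lambda|\to\infty$.}
\smallskip

The last statement also excludes a discontinuous breaking of replica symmetry. All excitations are allowed to equilibrate, and none is assumed frozen.

The idea of the proof is as follows. Flipping an excitation $x$ shifts all other fields by an amount proportional to $(J_{xj})_j$. Adding the effects of these shifts in absolute value gives $k$ times the logarithm of the sample size, which is useless in the thermodynamic limit. We instead Fourier analyze the observable in the \emph{random fields}. A shift multiplies a mode $\exp(i\sum_j\omega_jh_j)$ by the phase $\exp[i(J\omega)_x]$. The weak-type inequality of Calder\'on and Zygmund, which uses the zero angular average of $\Omega$, gives
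\begin{equation}
\sum_x\big|e^{i(J\omega)_x}-1\big|^2\le C\,\frac{U_0}{a^3}\sum_j|\omega_j| ,
\end{equation}
with no logarithm of the size. As a function of one field $h_j$, any thermal average is a step of width $T$. Its power spectrum falls as $1/\omega_j^2$ between $1/\Delta$ and $1/T$, so the mean of $|\omega_j|$ produces $\ln(\Delta/T)$. This yields a closed inequality for the total influence of all excitations on one of them. The main technical work is to account for the change in the law of the fields under a shift.

The logarithm is a property of the model, as our second result shows. Let $L(y)=\coth y-1/y$ and
\begin{equation}
\begin{split}
g(J)&=2|J|\,L(2|J|/T),\qquad\chi_0=\frac{4f(0)T}{3\Delta},\\
\gamma_o&=\frac{cf(0)}{\Delta}\sum_{x\in\Lambda\setminus\{o\}}\E\,g(J_{ox}).
\end{split}
\label{g}
\end{equation}
Let $\bar u$ be the mean of $|e\cdot\Omega(\hat{\mathbf r})e'|$ over directions and over two independent moments.

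\stat{Theorem 2} \textit{Under the conditions of Theorem 1 and for $T\le\Delta$,}
\begin{equation}
\begin{split}
\chi_{\rm loc}(o)&=\chi_0\,[1+O(\kappa+T/\Delta)],\\
\chi_{\rm col}(o)&=\chi_0\,\gamma_o\,[1+O(\sqrt\lambda+\kappa+T/\Delta)],
\end{split}
\label{thm2}
\end{equation}
\textit{uniformly in $\Lambda$. For $T\le U_0/a^3$,}
\begin{equation}
\lim_{\Lambda\uparrow\mathbb Z^3}\gamma_o=\frac{8\pi}3\,k\bar u\,\ln\frac{U_0}{a^3T}+O(k).
\label{gamma}
\end{equation}
\smallskip

Fix $c$, take $T=\Delta e^{-t/k}$ with a small fixed $t>0$, and let $k\to0$ after the thermodynamic limit. Then $\chi_{\rm col}/\chi_{\rm loc}=(8\pi/3)\bar ut\,[1+O(\sqrt t)]$. However weak the coupling, the collective part reaches a finite fraction of the local one at a temperature of the form (\ref{TG}). The criterion $k\ll1$ for independent excitations must therefore be replaced by $\gamma_o\ll1$.

We have not evaluated $\lambda_0$, which involves the constants of singular integral theory. Explicit numbers can be obtained if the correlations between bonds are dropped, by refining the argument of Ref.~\cite{Franz}.

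\stat{Theorem 3} \textit{Let the positions form a Poisson process of density $\rho$ in a bounded region. Let $J_{xy}=U_0u_{xy}/\max(r_{xy},a)^3$, with independent, identically distributed, symmetric $u_{xy}$ such that $|u_{xy}|\le1$ and $\E|u_{xy}|=\bar u$. Let the fields be independent, with any density bounded by $p$, and put $k=U_0\rho p$. If $T\le U_0/a^3$ and}
\begin{equation}
\gamma_*=\frac{8\pi}3k\bar u\Big[\frac53+\ln\Big(\frac13+\frac{2U_0}{3a^3T}\Big)\Big]<1,
\label{gstar}
\end{equation}
\textit{then $\chi_{SG}\le4pT/[3(1-\gamma_*)]$.}
\smallskip

The logarithm has the same coefficient as in Eq.~(\ref{gamma}). The glycerol data quoted in Ref.~\cite{Albert} give $U_0\simeq10^{-48}$J\,m$^3$. Taking $a^{-3}$ to be the molecular density, $0.85\times10^{28}$m$^{-3}$, gives $U_0/a^3\simeq620$K. For $k\bar u=0.02$, Eq.~(\ref{gstar}) then holds down to $6$K, below the lowest temperature of the experiment. This figure is only indicative, because it depends exponentially on $k\bar u$. It becomes $0.014$K for $k\bar u=0.01$ and about $120$K for $k\bar u=0.04$.

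Several questions remain open. We do not show that $T_G=0$, nor that a transition occurs below the bound. Our results concern the equilibrium susceptibility of classical excitations, so tunneling and the finite frequency cubic response lie outside them. Theorems 1 and 2 also use condition (\ref{f}), which excludes tails lighter than exponential. Within these limits, the results bear on the proposal to look for Gardner physics in poorly annealed glasses \cite{Albert}. The temperature at which collective effects appear depends exponentially on the density of states, so a preparation that only doubles this density could raise it by orders of magnitude.

\begin{thebibliography}{99}
\bibitem{AHV} P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos. Mag. \textbf{25}, 1 (1972).
\bibitem{Phillips} W. A. Phillips, J. Low Temp. Phys. \textbf{7}, 351 (1972).
\bibitem{CKPUZ} P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Annu. Rev. Condens. Matter Phys. \textbf{8}, 265 (2017).
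\bibitem{Persp} L. Berthier \textit{et al.}, J. Chem. Phys. \textbf{151}, 010901 (2019).
\bibitem{UB} P. Urbani and G. Biroli, Phys. Rev. B \textbf{91}, 100202 (2015).
\bibitem{SBZ} C. Scalliet, L. Berthier, and F. Zamponi, Phys. Rev. Lett. \textbf{119}, 205501 (2017).
\bibitem{Albert} S. Albert, G. Biroli, F. Ladieu, R. Tourbot, and P. Urbani, \textit{Searching for the Gardner transition in glassy glycerol}, arXiv:2010.03294.
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A \textbf{11}, 983 (1978).
\bibitem{FPR} S. Franz, G. Parisi, and F. Ricci-Tersenghi, arXiv:2612.47081, Theorems 1 and 2.
\bibitem{BSE} S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys. JETP \textbf{51}, 199 (1980).
\bibitem{Burin} A. L. Burin, J. Low Temp. Phys. \textbf{100}, 309 (1995).
\bibitem{BK} A. L. Burin and Yu. Kagan, JETP \textbf{82}, 159 (1996).
\bibitem{DKP} H. von Dreifus, A. Klein, and J. F. Perez, Commun. Math. Phys. \textbf{170}, 21 (1995).
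\bibitem{CJN} F. Camia, J. Jiang, and C. M. Newman, arXiv:1804.01428.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, J. Funct. Anal. \textbf{276}, 2582 (2019).
\bibitem{EKZ} R. Eldan, F. Koehler, and O. Zeitouni, Probab. Theory Relat. Fields \textbf{182}, 1035 (2022).
\bibitem{Franz} S. Franz, arXiv:2612.43423, Proposition 5.
\bibitem{Stein} E. M. Stein, \textit{Singular Integrals and Differentiability Properties of Functions} (Princeton, 1970), Ch.~II; \textit{Harmonic Analysis} (Princeton, 1993), Chs.~IV and V.
\bibitem{CF} R. R. Coifman and C. Fefferman, Studia Math. \textbf{51}, 241 (1974).
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford, 2013).
\bibitem{PG} V. H. de la Pe\~na and E. Gin\'e, \textit{Decoupling} (Springer, 1999).
\end{thebibliography}

\clearpage
\onecolumngrid

\begin{center}
\begin{large}
SUPPLEMENTAL MATERIAL
\end{large}
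\end{center}

\section{The mathematical setup}

Until the last subsection we set $a=\Delta=1$. We write $\beta=1/T$ and $K(\mathbf r)=\Omega(\hat{\mathbf r})/|\mathbf r|^3$. The letter $C$ and the symbol $O(\cdot)$ involve constants that depend only on $f$ and $\Omega$. We assume $\kappa\le\kappa_0$, and we decrease $\kappa_0$ and $\lambda_0$ a finite number of times.

Put $s=-f'/f$. Then $|s|\le1$, $|s'|\le1$ and $\int sf=0$. Integrating $f(h')\ge f(h)e^{-|h-h'|}$ over $h'$ gives $|f'|\le f\le1/2$.

In this section and the next we fix a finite set $\cA\subset\mathbb Z^3$, marks $(\delta_j,e_j)$ for $j\in\cA$, and one more mark $(\delta,e)$. Only the fields $h=(h_j)_{j\in\cA}$ are random. Their average is $\E_h$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the corresponding $L^2$ norm and scalar product. We write $\E_j$ for the average over $h_j$ alone, and $Q_j=1-\E_j$. The $\ell^q$ norm of a vector is $|z|_q$. The field exerted on $j$ by a test excitation in cell $x$ is
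\begin{equation}
A_{xj}=\kappa\,e\cdot K(x+\delta-j-\delta_j)\,e_j\quad(x\in\mathbb Z^3,\ j\in\cA,\ x\ne j),\qquad A_{jj}=0 .
\label{A}
\end{equation}
We denote the row $(A_{xj})_j$ by $A_x$. Since $|A_{xj}|\le C\kappa|x-j|^{-3}$, we have $|A_x|_2\le C\kappa\le1$.

We use the following classical facts \cite{Stein,CF}. Let $\cK$ be convolution on $\mathbb R^3$ with $\zeta(|\mathbf r|)K(\mathbf r)$, where $\zeta$ is a fixed smooth function equal to $0$ below $1/2$ and to $1$ above $1$. Since $\Omega$ is smooth with zero mean:
\begin{enumerate}
\item[(a)] the set where $|\cK\psi|>t$ has volume at most $C\|\psi\|_{L^1}/t$;
\item[(b)] $\|\cK\psi\|_{L^q}\le Cq\|\psi\|_{L^q}$ for $2\le q<\infty$;
\item[(c)] $\|\cK\psi\|_{BMO}\le C\|\psi\|_{L^\infty}$ for bounded $\psi$ of compact support;
\item[(d)] there is $b_0>0$ such that $\int e^S|\cK\psi|^2\le C\int e^S|\psi|^2$ for every real $S$ with $\|S\|_{BMO}\le b_0$.
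\end{enumerate}
Here $BMO$ is the space of functions of bounded mean oscillation. Fact (d) combines the John-Nirenberg inequality, by which $e^S$ is an $A_2$ weight with bounded constant, with the Coifman-Fefferman theorem.

\stat{Lemma 1} \textit{For every real vector $z$ on $\cA$,}
\begin{equation}
\#\{x:|(Az)_x|>t\}\le C\kappa|z|_1/t,\qquad|Az|_q\le C\kappa q|z|_q\quad(2\le q<\infty).
\label{CZ}
\end{equation}
\textit{If $S=Az'$ with $|z'|_\infty\le1$, then}
\begin{equation}
\cosh S_x\le(2+|x-y|)^{1/2}\cosh S_y,\qquad\sum_x\cosh(S_x)\,(Az)_x^2\le C\kappa^2\sum_j\cosh(S_j)\,z_j^2 .
\label{weight}
\end{equation}

\pf Let $\psi_z$ equal $z_je_j$ on the unit cube centered at $j\in\cA$, and zero elsewhere. Since $|\nabla K|\le C|\mathbf r|^{-4}$, for every $\mathbf r$ in the unit cube centered at $x$,
\begin{equation}
|(Az)_x-\kappa\,e\cdot\cK\psi_z(\mathbf r)|\le C\kappa\sum_jR_{xj}|z_j|,\qquad R_{xj}=(1+|x-j|)^{-4}.
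\label{transfer}
\end{equation}
The kernel $R$ is summable, so it is bounded on all $\ell^q$, $1\le q\le\infty$, with a common bound. Facts (a) and (b) then give Eq.~(\ref{CZ}).

In $S_x-S_y=\sum_j(A_{xj}-A_{yj})z'_j$, the terms with $|j-x|\le2|x-y|+4$ contribute at most $C\kappa\ln(2+|x-y|)$. Each other term is at most $C\kappa|x-y|\,|j-x|^{-4}$, and these sum to at most $C\kappa$. For small $\kappa_0$ we get $|S_x-S_y|\le\frac12\ln(2+|x-y|)$, which gives the first part of Eq.~(\ref{weight}).

Extend $S$ to a function constant on unit cubes. By Eq.~(\ref{transfer}) and (c), its $BMO$ norm is at most $C\kappa\le b_0$. Fact (d), applied to $S$ and to $-S$, bounds the contribution of $\cK\psi_z$ to the second part of Eq.~(\ref{weight}). For the remainder, the Cauchy-Schwarz inequality and the first part give
\[
\sum_x\cosh(S_x)\Big(\sum_jR_{xj}|z_j|\Big)^2\le C\sum_j\cosh(S_j)z_j^2\sum_xR_{xj}(2+|x-j|)^{1/2},
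\]
and the last sum converges. \eop

\section{Assessing the effect of a dipolar shift of the random fields}

\subsection{Assessing the change in the law of the fields}

From now on $S_x=\sum_jA_{xj}s(h_j)$. Note that $S_j$ does not depend on $h_j$. For a vector $v$ let $\tau_vW(h)=W(h+v)$. Condition (\ref{f}) gives $f(h-t)/f(h)\le e^{ts(h)+t^2/2}$. A change of variables therefore yields
\begin{equation}
\|\tau_{tA_x}W\|^2\le C\,\E_h[\cosh(S_x)W^2]\qquad(0\le t\le1).
\label{RN}
\end{equation}
The weight $\cosh S_x$ is not bounded uniformly in $\cA$. The next lemma removes it after a sum over sites.

\stat{Lemma 2} \textit{For every real $F\in L^2$,}
\begin{equation}
\sum_{j\in\cA}\E_h[\cosh(S_j)(Q_jF)^2]\le C\sum_{j\in\cA}\|Q_jF\|^2 .
\label{L2}
\end{equation}

\pf Split $\cA$ into two sets $I$ and $I'$, and put $S'_x=\sum_{l\in I'}A_{xl}s(h_l)$. We first show that for every finite $B\subset\mathbb Z^3$ and every real function $W$ of $(h_l)_{l\in I'}$,
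\begin{equation}
\sum_{x\in B}\E_h[\cosh(2S'_x)W^2]\le C|B|\,\|W\|^2+C\sum_{l\in I'}\|Q_lW\|^2 .
\label{step1}
\end{equation}
Normalize $\|W\|=1$ and let $\tilde\E=\E_h[W^2\,\cdot\,]$. Order $I'$ and set $\mu_l=\tilde\E[s(h_l)\,|\,h_{l'},\,l'<l]$, so that $|\mu_l|\le1$. Since $s$ has zero mean,
\[
\big(\E_l[s(h_l)W^2]\big)^2=\big(\E_l[s(h_l)\,(Q_lW)(W+\E_lW)]\big)^2\le4\,\E_l[(Q_lW)^2]\;\E_l[W^2].
\]
By Jensen's inequality, conditioning on all $h_{l'}$ with $l'\ne l$ can only increase the mean square of the conditional expectation. Hence
\begin{equation}
\tilde\E\mu_l^2\le\E_h\frac{(\E_l[s(h_l)W^2])^2}{\E_l[W^2]}\le4\|Q_lW\|^2 ,
\label{mu}
\end{equation}
with the convention $0/0=0$. Extend $\mu$ by zero to $\cA$ and write $S'_x=M_x+(A\mu)_x$. By convexity,
\[
2\cosh(2S'_x)\le\cosh(4M_x)+\cosh(4(A\mu)_x).
\]
Under $\tilde\E$, the variable $M_x$ is a sum of martingale differences bounded by $2|A_{xl}|$. The Azuma-Hoeffding bound \cite{BLM} gives $\tilde\E\cosh(4M_x)\le\exp(32|A_x|_2^2)\le C$. For the other term we use Eq.~(\ref{CZ}), together with $|\mu|_{2n}^{2n}\le|\mu|_2^2$ and $(2n)^{2n}\le3^{2n}(2n)!$:
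\[
\sum_x\big[\cosh(4(A\mu)_x)-1\big]=\sum_{n\ge1}\frac{4^{2n}|A\mu|_{2n}^{2n}}{(2n)!}\le|\mu|_2^2\sum_{n\ge1}(C\kappa)^{2n}\le|\mu|_2^2 .
\]
With Eq.~(\ref{mu}) this proves Eq.~(\ref{step1}).

Next decompose $F=\sum_{B\subset I}F_B$, where $F_B=\prod_{j\in B}Q_j\prod_{j\in I\setminus B}\E_j\,F$. At fixed $(h_l)_{l\in I'}$ these terms are orthogonal, and $Q_jF=\sum_{B\ni j}F_B$ for $j\in I$. Apply Eq.~(\ref{step1}) to $W=F_B$ at fixed $(h_j)_{j\in I}$, average, and sum over $B$:
\begin{equation}
\begin{split}
\sum_{j\in I}\E_h[\cosh(2S'_j)(Q_jF)^2]&=\sum_{B\subset I}\sum_{j\in B}\E_h[\cosh(2S'_j)F_B^2]\\
&\le C\sum_{B\subset I}\Big(|B|\,\|F_B\|^2+\sum_{l\in I'}\|Q_lF_B\|^2\Big)=C\sum_{j\in\cA}\|Q_jF\|^2 .
\end{split}
\label{step2}
\end{equation}
Finally we use a standard decoupling device \cite{PG}. Put each site in $I$ independently with probability $1/2$. Given $j\in I$, the mean of $2S'_j$ over the partition is $S_j$, because $A_{jj}=0$. By Jensen's inequality, $\cosh S_j$ is at most twice the mean of $\mathbf 1_{j\in I}\cosh(2S'_j)$. Averaging Eq.~(\ref{step2}) over the partition gives Eq.~(\ref{L2}). \eop

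\subsection{Assessing the total response to a test excitation}

Shifts are not unitary in $L^2(f)$, so we compare them with a unitary group that leaves constants fixed. In one variable, $\partial-s/2=f^{-1/2}\partial f^{1/2}$ is skew-adjoint on $\{\varphi\in L^2(f):\varphi'\in L^2(f)\}$. Adding a skew-adjoint operator of rank two, we define
\begin{equation}
Z\varphi=\varphi'-\tfrac12s\varphi+\tfrac12s\,\E_h\varphi-\tfrac12\E_h[s\varphi].
\end{equation}
Then $Z$ is skew-adjoint and $Z1=0$. Moreover $\partial=Z+b$, where
\[
b\varphi=\tfrac12s\,Q\varphi+\tfrac12\E_h[s\varphi],\qquad\|b\varphi\|\le\|Q\varphi\| .
\]
Let $b(t)=\tau_{-t}b\,\tau_t$ and $r_t(h)=f(h-t)/f(h)$. Explicitly,
\[
b(t)\varphi=\tfrac12s(\cdot-t)\big(\varphi-\E_h[r_t\varphi]\big)+\tfrac12\E_h[s(\cdot-t)\,r_t\varphi].
\]
For $|t|\le1$ we have $|r_t-1|\le C|t|$ and $|s(\cdot-t)-s|\le|t|$. Since $b(t)1=0$, it follows that
\begin{equation}
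\|(b(t)-b)\varphi\|\le C|t|\,\|Q\varphi\|\qquad(|t|\le1).
\label{bt}
\end{equation}
A subscript $j$ means that an operator acts on $h_j$. With $|Z|=(Z^*Z)^{1/2}$, we define the quadratic forms
\[
\cE_j(F)=(F,|Z_j|F)+\|Q_jF\|^2 .
\]

\stat{Lemma 3} \textit{For every real $F\in L^2$ and either sign,}
\begin{equation}
\sum_{x\in\mathbb Z^3}\|\tau_{\pm A_x}F-F\|^2\le C\kappa\sum_{j\in\cA}\cE_j(F).
\label{shift}
\end{equation}

\pf Replacing $e$ by $-e$ exchanges the signs, so we take the plus sign. Let $V_v=\exp(\sum_jv_jZ_j)$. The operators $-iZ_j$ are self-adjoint and act on different variables. Let $\nu(d\omega)$ be their joint spectral measure in the vector $F$. The first part of Eq.~(\ref{CZ}) gives
\[
\sum_x|e^{i(A\omega)_x}-1|^2\le\sum_x\min\{4,(A\omega)_x^2\}=\int_0^22t\,\#\{x:|(A\omega)_x|>t\}\,dt\le C\kappa|\omega|_1 .
\]
Integrating against $\nu$, we obtain
\begin{equation}
\sum_x\|V_{A_x}F-F\|^2\le C\kappa\sum_j(F,|Z_j|F).
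\label{unitary}
\end{equation}

It remains to compare $\tau$ with $V$. Differentiation in $t$ gives
\[
V_{-v}\tau_vF-F=\int_0^1V_{-tv}\,\tau_{tv}\sum_jv_j\,b_j(tv_j)F\,dt .
\]
This holds first for products of one-variable functions in the domain of $\partial$. All the operators in it are bounded, so it extends to $L^2$. Since $V$ is unitary, Eq.~(\ref{RN}) implies
\begin{equation}
\|\tau_{A_x}F-V_{A_x}F\|^2\le C\,\E_h\Big[\cosh(S_x)\Big(\sum_jA_{xj}b_jF\Big)^2\Big]+C\int_0^1\E_h\Big[\cosh(S_x)\Big(\sum_jA_{xj}Y_{xj}\Big)^2\Big]dt,
\label{two}
\end{equation}
where $Y_{xj}=(b_j(tA_{xj})-b_j)F$.

Sum the first term over $x$, and apply the second part of Eq.~(\ref{weight}) at each fixed $h$, with $z_j=(b_jF)(h)$. Because $S_j$ does not depend on $h_j$, the result is at most
\[
C\kappa^2\sum_j\E_h[\cosh(S_j)(b_jF)^2]\le C\kappa^2\sum_j\E_h[\cosh(S_j)(Q_jF)^2].
\]
In the second term, $(\sum_jA_{xj}Y_{xj})^2\le\sum_jY_{xj}^2$ since $|A_x|_2\le1$. The first part of Eq.~(\ref{weight}) and Eq.~(\ref{bt}) give
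\[
\E_h[\cosh(S_x)Y_{xj}^2]\le C(2+|x-j|)^{1/2}A_{xj}^2\,\E_h[\cosh(S_j)(Q_jF)^2],
\]
and the prefactor sums over $x$ to at most $C\kappa^2$. By Lemma 2, the sum of Eq.~(\ref{two}) over $x$ is therefore at most $C\kappa^2\sum_j\|Q_jF\|^2$. With Eq.~(\ref{unitary}) this proves the lemma. \eop

\subsection{Assessing the contribution of one thermal step}

\stat{Lemma 4} \textit{For $\varphi(h)=\tanh\beta(h+\theta)$ and any real $\theta$, we have $\cE(\varphi)\le C\ln(2+\beta)$.}

\pf The identity $\pi|\omega|=\int_0^\infty|e^{it\omega}-1|^2t^{-2}dt$ gives
\[
\pi(\varphi,|Z|\varphi)=\int_0^\infty\|e^{tZ}\varphi-\varphi\|^2\,\frac{dt}{t^2}.
\]
The range $t\ge1$ contributes at most $4$. For $0<t\le1$, Duhamel's formula and $|\varphi|\le1$ give $\|e^{tZ}\varphi-\tau_t\varphi\|\le\int_0^t\|b\tau_{t'}\varphi\|dt'\le t$. The function $\tau_t\varphi-\varphi$ lies between $0$ and $\min(2,\beta t)$ and has Lebesgue integral $2t$. As $f\le1/2$, we get $\|\tau_t\varphi-\varphi\|^2\le t\min(2,\beta t)$. The range $t\le1$ thus contributes at most $2+2\int_0^1\min(2,\beta t)\,dt/t\le C\ln(2+\beta)$. Finally $\|Q\varphi\|\le1$. \eop

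\section{Assessing the spin-glass susceptibility}

\subsection{Assessing the total influence: proof of Theorem 1}

Let $n_x\in\{0,1\}$ be the occupation of cell $x$. We attach a mark and a field to every cell, occupied or not. Condition on $n_o=1$ and take $F=\langle\sigma_o\rangle$. For $x\ne o$, let $F^x$ be $F$ computed with cell $x$ empty. Let $J_x$ be the vector of couplings from $x$ to the other occupied cells. Define the influences
\begin{equation}
D_x=\tfrac12\big[F^x(h+J_x)-F^x(h-J_x)\big],\qquad D_o=1 .
\label{D}
\end{equation}
If $x$ is occupied, conditioning on $\sigma_x$ gives
\begin{equation}
m_x\equiv\langle\sigma_x\rangle=\tanh\beta(h_x+\theta_x),\qquad F=\bar F_x+D_xm_x,\qquad G_{ox}=(1-m_x^2)D_x .
\label{cavity}
\end{equation}
Here $e^{2\beta\theta_x}$ is the ratio of the partition functions of the other spins in the fields $h+J_x$ and $h-J_x$. None of $\theta_x$, $\bar F_x$, $D_x$ depends on $h_x$ or $n_x$. The form $\cE_x$ is unchanged by adding a function independent of $h_x$. Lemma 4 therefore gives, for every occupied $j$,
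\begin{equation}
\cE_j(F)\le C\ln(2+\beta)\,\|D_j\|^2 .
\label{ED}
\end{equation}

Let $\cD=\sum_{x\in\Lambda\setminus\{o\}}\E[n_xD_x^2]$, which is finite. Since $D_x$ is independent of $n_x$ and $c\le1/2$,
\[
\E[n_xD_x^2]=\frac c{1-c}\,\E[(1-n_x)D_x^2]\le2c\,\E[(1-n_x)D_x^2].
\]
When $n_x=0$ we have $F^x=F$, and $F$ does not depend on $\xi_x$. In the last expectation we may thus replace $\xi_x$ by an independent mark $(\delta,e)$ with the same law, and use this one mark for all $x$. Then $J_x$ becomes the row $A_x$ of Eq.~(\ref{A}), with $\cA$ the set of occupied cells. We now drop the factor $1-n_x$, and apply Lemma 3 and Eq.~(\ref{ED}) at fixed occupations and marks:
\begin{equation}
\cD\le c\,\E\sum_\pm\sum_{x\in\mathbb Z^3}\|\tau_{\pm A_x}F-F\|^2\le Cc\kappa\ln(2+\beta)\sum_{j\in\Lambda}\E[n_jD_j^2]\le C_1\lambda\,(1+\cD).
\label{closed}
\end{equation}
For $\lambda\le1/(2C_1)$ this gives $\cD\le2C_1\lambda$.

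Set $w(\theta)=\int f(y-\theta)\cosh^{-4}(\beta y)\,dy$. Averaging Eq.~(\ref{cavity}) over $h_x$ gives
\begin{equation}
\chi_{\rm loc}(o)=\E\,w(\theta_o),\qquad\chi_{\rm col}(o)=c\sum_{x\ne o}\E[w(\theta_x)D_x^2].
\label{chi}
\end{equation}
Since $w\le2/(3\beta)$, Eq.~(\ref{thm1}) follows. Once $\lambda_0$ is fixed, we decrease $\kappa_0$ so that $e^{\lambda_0/k}\ge4$. Then $T\ge2e^{-\lambda_0/k}$ implies $\lambda\le\lambda_0$, which proves Eq.~(\ref{TG}).

Finally, let $q=(c|\Lambda|)^{-1}\sum_xn_x\sigma_x\sigma'_x$ be the overlap of two replicas. With sums over occupied cells,
\[
(c|\Lambda|)^2\big(\langle q^2\rangle-\langle q\rangle^2\big)=\sum_{x,y}\big(G_{xy}^2+2m_xG_{xy}m_y\big)\le{\rm tr}\,G^2+2|\Lambda|\,({\rm tr}\,G^2)^{1/2}.
\]
As $\E\,{\rm tr}\,G^2=c|\Lambda|\chi_{SG}$, the mean thermal variance vanishes at least as fast as $|\Lambda|^{-1/2}$. \eop

\subsection{Assessing the cavity fields}

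For Theorem 2 we need to know that the cavity fields are small. Fix $x\ne o$. Let $\theta_o^x$ be $\theta_o$ computed with cell $x$ empty, and let $\theta^*_x=\sup_{h_o}|\theta_x|$.

\stat{Lemma 5} \textit{For $\lambda\le\lambda_0$ we have $\E|\theta_o|\le C\kappa$ and $\E\big[\,|\theta_o^x|+\theta_x^*\,\big|\,\xi_o,\xi_x\big]\le C\kappa$.}

\pf Fix $\xi_o$ and $\xi_x$, and consider the system in $\Lambda'=\Lambda\setminus\{o,x\}$. For $\sigma,\sigma'\in\{-1,0,1\}$ put $v_j=\sigma J_{oj}+\sigma'J_{xj}$. This number depends only on $j$ and $\xi_j$, and $\sum_{j\in\Lambda'}v_j^2\le C\kappa^2$. In this proof we take $F=\sum_{j\in\Lambda'}n_jv_j\langle\sigma_j\rangle$.

Again $F=\bar F_j+D_jm_j$ for occupied $j$, now with $D_j=v_j+\frac12[F^j(h+J_j)-F^j(h-J_j)]$. When $n_j=0$, the function $F$ equals $F^j$ and does not depend on $\xi_j$. The derivation of Eq.~(\ref{closed}) therefore gives
\[
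\sum_j\E[n_j(D_j-v_j)^2]\le C_1\lambda\sum_j\E[n_jD_j^2].
\]
For $C_1\lambda\le1/4$ it follows that $\sum_j\E[n_jD_j^2]\le C\kappa^2$. Now $F$ is odd in $h$ and $f$ is even, so $\E_hF=0$. The Efron-Stein inequality \cite{BLM}, ${\rm Var}_hF\le\sum_j\|Q_jF\|^2$, and the bound $\|Q_jF\|\le\|D_j\|$ give $\E F^2\le C\kappa^2$.

Since $\E_hr_t=1$ and $|r_t-1|\le C|t|$, we have $\E_hr_t^2\le1+Ct^2$ for $|t|\le1$. By a change of variables and the Cauchy-Schwarz inequality, $\E|F(h+tv)|\le C\kappa$ for $0\le t\le1$. Let $e^{\beta\Phi_{\sigma\sigma'}}$ be the partition function of $\Lambda'$ in the fields $h+v$. Then $\Phi_{\sigma\sigma'}-\Phi_{00}=\int_0^1F(h+tv)\,dt$, so
\[
\E|\Phi_{\sigma\sigma'}-\Phi_{00}|\le C\kappa .
\]
The cavity fields are given by
\[
\theta_o^x=\tfrac12(\Phi_{+0}-\Phi_{-0}),\qquad e^{2\beta\theta_x}=\frac{\sum_{\sigma=\pm}e^{\beta\sigma(h_o+J_{ox})+\beta\Phi_{\sigma+}}}{\sum_{\sigma=\pm}e^{\beta\sigma(h_o-J_{ox})+\beta\Phi_{\sigma-}}}.
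\]
A ratio of positive sums lies between the ratios of corresponding terms. Hence $\theta_x^*\le|J_{ox}|+\frac12\max_\sigma|\Phi_{\sigma+}-\Phi_{\sigma-}|$, and the second claim follows. The first follows from the same argument in $\Lambda\setminus\{o\}$, with $v_j=\pm J_{oj}$. \eop

\subsection{Assessing the collective contribution: proof of Theorem 2}

Here $\beta\ge1$ and $F=\langle\sigma_o\rangle$. Since $f$ is bounded and Lipschitz,
\begin{equation}
w(\theta)\le C\chi_0,\qquad|w(\theta)-\chi_0|\le C\chi_0\,(|\theta|+1/\beta).
\label{w}
\end{equation}
With Eq.~(\ref{chi}) and Lemma 5 this proves the first line of Eq.~(\ref{thm2}).

For the second line we introduce
\[
d_J(y)=\tfrac12[\tanh\beta(y+J)-\tanh\beta(y-J)]=\frac{\sinh2\beta J}{\cosh2\beta y+\cosh2\beta J}.
\]
It satisfies
\begin{equation}
\int d_J(y)^2dy=g(J),\qquad\int|y|\,d_J(y)^2dy\le C(|J|+1/\beta)\,g(J).
\label{dJ}
\end{equation}
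The equality follows by expanding the square and using $1-\tanh\alpha\tanh\alpha'=\coth(\alpha-\alpha')(\tanh\alpha-\tanh\alpha')$. The inequality holds because $d_J(y)/d_J(0)$ lies between two numerical multiples of $\min\{1,e^{-2\beta(|y|-|J|)}\}$.

Let $D_x^0$ be defined as in Eq.~(\ref{D}), but with only the field $h_o$ shifted. Then $D_x^0=d_{J_{ox}}(h_o+\theta_o^x)$. By Eq.~(\ref{dJ}), its mean square over $h_o$ obeys
\begin{equation}
\E_o(D_x^0)^2\le\tfrac12g(J_{ox}),\qquad\E_o(D_x^0)^2=g(J_{ox})\big[f(0)+O(|\theta_o^x|+\kappa+1/\beta)\big].
\label{D0}
\end{equation}
In particular $\cD_0\equiv c\sum_{x\ne o}\E(D_x^0)^2\le C\gamma_o$.

Let $J'_x$ be $J_x$ with its component at $o$ set to zero. Then
\[
D_x-D_x^0=\tfrac12\sum_\pm\pm\,\tau_{\pm(J_x-J_x')}\big(\tau_{\pm J'_x}F^x-F^x\big).
\]
The outer shift acts on $h_o$ alone and has norm at most $e^{1/2}$. We repeat the derivation of Eq.~(\ref{closed}), now applying Lemma 3 at fixed $h_o$ with $\cA$ the set of occupied cells other than $o$. The term $j=o$ is then absent, and
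\begin{equation}
c\sum_{x\ne o}\E(D_x-D_x^0)^2\le C\lambda\cD .
\label{diff}
\end{equation}
Thus $\cD^{1/2}\le\cD_0^{1/2}+(C\lambda\cD)^{1/2}$, and so $\cD\le C\gamma_o$ for small $\lambda_0$.

By Eqs.~(\ref{w}) and (\ref{diff}) and the Cauchy-Schwarz inequality, replacing $D_x$ by $D_x^0$ in Eq.~(\ref{chi}) changes $\chi_{\rm col}(o)$ by at most
\[
C\chi_0(\lambda\cD)^{1/2}\big(\cD^{1/2}+\cD_0^{1/2}\big)\le C\chi_0\sqrt\lambda\,\gamma_o .
\]
Neither $\theta_x^*$ nor $\theta_o^x$ depends on $h_o$, so Eqs.~(\ref{w}) and (\ref{D0}) give
\[
\E_o[w(\theta_x)(D_x^0)^2]=\chi_0\,g(J_{ox})\big[f(0)+O(\theta_x^*+|\theta_o^x|+\kappa+1/\beta)\big].
\]
The coupling $J_{ox}$ is a function of $\xi_o$ and $\xi_x$. Averaging with Lemma 5 and summing over $x$ proves the second line of Eq.~(\ref{thm2}).

It remains to evaluate
\[
\lim_{\Lambda\uparrow\mathbb Z^3}\gamma_o=2k\sum_{x\ne o}\E\Big[\frac{|u_{ox}|}{r_{ox}^3}\,L\Big(\frac{2\ell^3|u_{ox}|}{r_{ox}^3}\Big)\Big],\qquad\ell^3=\beta\kappa\ge1 .
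\]
Since $L(y)\le y/3$, the cells with $|x-o|>\ell$ contribute $O(1)$ to the sum. Since $0\le1-L(y)\le1/y$, replacing $L$ by $1$ in the other $O(\ell^3)$ cells changes the sum by $O(1)$. The function $|e\cdot K(\mathbf r)e'|$ has local Lipschitz constant $O(|\mathbf r|^{-4})$. Up to another $O(1)$ we may therefore drop the displacements and replace the sum by the integral over $1\le|\mathbf r|\le\ell$. That integral is $4\pi\bar u\ln\ell$, which gives Eq.~(\ref{gamma}). \eop

\subsection{Assessing the constants for independent couplings: proof of Theorem 3}

We follow the induction on the number of spins used in Ref.~\cite{Franz}. We replace its Gaussian derivative by an exact finite difference, so that a bond with $|J|\gg T$ has weight $2|J|$ rather than a weight of order $J^2/T$.

Fix the positions and the magnitudes $|J_{xy}|$. For a subset $X$ of excitations, let $D_{xj}$ be half the difference between the means of $\sigma_j$ given $\sigma_x=+1$ and given $\sigma_x=-1$, in the system restricted to $X$. Let $N_X(x)$ be the supremum, over deterministic shifts of the fields, of the average of $\sum_{j\in X}D_{xj}^2$ over fields and bond signs. As in Eq.~(\ref{chi}), the average of $\sum_jG_{xj}^2$ is at most $\frac43pT\,N_X(x)$.

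Let $\eta=(\eta_l)$ be the signs of the bonds at $x$. For $j\ne x$, let $W(\eta)$ be the magnetization of $j$ in $X\setminus\{x\}$, with $\eta_l|J_{xl}|$ added to the field at each $l$. Then $D_{xj}=\frac12[W(\eta)-W(-\eta)]$ is the odd part of $W$. By the Efron-Stein inequality,
\[
\E_\eta D_{xj}^2\le{\rm Var}_\eta W\le\sum_{l\ne x}\E_\eta\Big[\frac{W|_{\eta_l=1}-W|_{\eta_l=-1}}2\Big]^2 .
\]
By Eq.~(\ref{cavity}), the bracket equals $d_{|J_{xl}|}(h_l+\theta)\,D'_{lj}$. Here $D'_{lj}$ is the influence in $X\setminus\{x\}$ with the shifted fields, and neither $\theta$ nor $D'_{lj}$ depends on $h_l$. By Eq.~(\ref{dJ}), the mean square of the first factor over $h_l$ is at most $p\,g(J_{xl})$. At fixed $\eta$ the shift is deterministic, so summing over $j$ gives
\[
N_X(x)\le1+\sum_{l\in X\setminus\{x\}}p\,g(J_{xl})\,N_{X\setminus\{x\}}(l).
\]
By iteration, $N_X(x)$ is at most the sum over self-avoiding paths from $x$ of the product of $p\,g(J)$ along the path. We average over the magnitudes, and over the positions by the Mecke formula for Poisson processes. Paths of $n$ steps contribute at most $\gamma^n$, where $\gamma=\rho p\int d^3r\,\E\,g(J(r))$. As $L$ is increasing and $|u|\le1$,
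\[
\gamma\le\frac{8\pi}3k\bar u\Big[L(y_0)+\int_0^{y_0}L(y)\frac{dy}y\Big],\qquad y_0=\frac{2U_0}{a^3T}\ge2 .
\]
We use $L(y)\le y/3$ for $y\le2$. For $y\ge2$ we use $L(y)\le y/(1+y)$, which is equivalent to $e^{2y}\ge1+2y+2y^2$. The bracket is then at most $1+2/3+\ln[(1+y_0)/3]$. Hence $\gamma\le\gamma_*$, and summing the geometric series proves the theorem. \eop

\end{document}
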